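\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shb}{\mathscr{B}}
\newcommand{\shl}{\mathscr{L}}
\newcommand{\shm}{\mathscr{M}}
\newcommand{\shn}{\mathscr{N}}
\newcommand{\shp}{\mathscr{P}}
\newcommand{\sht}{\mathscr{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Derb}{\mathsf{D}^{\mathrm b}}
\newcommand{\Eb}[1]{\mathrm{E}^{\mathrm b}(\mathrm{I}\C_{#1})}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\qgood}{\text{\rm q-good}}
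\newcommand{\pt}{\mathrm{pt}}
\newcommand{\drE}{\mathcal{DR}^{\E}}
\newcommand{\solE}{\mathcal{S}ol^{\E}}
\newcommand{\Dbt}{\mathcal{D}b^{\mathrm t}}
\newcommand{\ctens}{\mathbin{\overset{+}{\otimes}}}
\newcommand{\cetens}{\mathbin{\overset{+}{\boxtimes}}}
\newcommand{\Dtens}{\mathbin{\overset{\mathrm D}{\otimes}}}
\newcommand{\Detens}{\mathbin{\overset{\mathrm D}{\boxtimes}}}
\newcommand{\Dconv}{\mathbin{\overset{\mathrm D}{\circ}}}
\newcommand{\ltens}[1]{\mathbin{\overset{\mathrm L}{\otimes}_{#1}}}
\newcommand{\cihom}{\mathscr{I}hom^{+}}
\newcommand{\rihom}{\mathrm{R}\mathscr{I}hom}
\newcommand{\rhom}{\mathrm{R}\mathscr{H}om}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\Dopb}[1]{\mathrm{D}{#1}^{*}}
\newcommand{\Doim}[1]{\mathrm{D}{#1}_{*}}
\newcommand{\Edual}{\mathrm{D}^{\E}}
\newcommand{\Ddual}{\mathbb{D}}
\newcommand{\indlim}[1]{\mathop{\text{\rm``$\varinjlim$''}}\limits_{#1}}
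\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\isofrom}{\xleftarrow{\ \sim\ }}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Irregular holonomic kernels and the K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashiwara and Schapira proved that the enhanced De Rham functor commutes with integral transforms whose kernel is an arbitrary holonomic $\D$-module. We give a short proof, based on a K\"unneth formula. For a meromorphic connection this formula comes from a change of variables on sectors, and a finite projection shows that meromorphic connections locally generate all holonomic modules.
\end{abstract}

\tableofcontents

\section{Introduction}

An integral transform consists of three operations: one pulls back, multiplies by a kernel, and integrates along the fibers. When the kernel satisfies an irregular system, as $\e^{\langle x,y\rangle}$ does, the multiplication is the step which is hard to express in terms of sheaves. Kashiwara and Schapira solved this problem in~\cite{KS16a}, using the enhanced ind-sheaves of D'Agnolo and Kashiwara~\cite{DK16}. The purpose of this paper is to give a simpler proof of their theorem.

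To state it, we keep the notations of~\cite{KS16a}. Thus $d_X$ is the dimension of a complex manifold $X$, $\Eb{X}$ is the category of enhanced ind-sheaves, $\sho^\E_X$ is the object of enhanced tempered holomorphic functions, $\Omega_X^\E=\Omega_X\otimes_{\sho_X}\sho_X^\E$, and
\[
\drE_X(\shm)=\Omega^\E_X\ltens{\D_X}\shm,\qquad
\solE_X(\shm)=\rhom_{\D_X}(\shm,\sho_X^\E).
\]
Given morphisms of complex manifolds $X\xleftarrow{f}S\xrightarrow{g}Y$, kernels $\shl\in\Derb(\D_S)$ and $L\in\Eb{S}$ define the transforms
\[
\shm\Dconv\shl=\Doim{g}(\Dopb{f}\shm\Dtens\shl),\qquad
\Psi^\E_L(F)=\E g_*\cihom(L,\E f^!F).
\]

\begin{theorem}[{\cite[Th.~1.2]{KS16a}}]\label{th:main}
Let $\shm\in\Derb_{\qgood}(\D_X)$, let $\shl\in\Derb_{\good}(\D_S)$ be holonomic, and put $L=\solE_S(\shl)$. If $g$ is proper on $f^{-1}\operatorname{supp}\shm\cap\operatorname{supp}\shl$, one has a natural isomorphism in $\Eb{Y}$
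\[
\Psi^\E_L(\drE_X(\shm))\,[d_X-d_S]\simeq\drE_Y(\shm\Dconv\shl).
\]
\end{theorem}

The behavior of $\drE$ under inverse and proper direct images was known earlier and has nothing to do with holonomicity. As in loc.\ cit., what has to be proved is the formula
\begin{equation}\label{eq:tens}
\drE_X(\shl\Dtens\shn)\simeq\cihom\bigl(\solE_X(\shl),\drE_X(\shn)\bigr),
\end{equation}
where $\shl$ is holonomic and $\shn$ is arbitrary.

In~\cite{KS16a} (see also~\cite{KS16b}) this is deduced from an extension of the Riemann--Hilbert theorem. One constructs a product of $\sho_X^\E$ with itself over $\sho_X$, checks stability by projective direct images, treats exponential modules by applying the reconstruction result~\cite[Prop.~9.6.5]{DK16} with an extra variable, and reaches normal forms through ind-sheaves on real blow-ups. The argument also uses the constructibility of $\solE_X(\shl)$, proved in~\cite{DK16} by a previous round of the same d\'evissage. We know of no other proof.

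Here we obtain~\eqref{eq:tens} by restricting to the diagonal the K\"unneth formula
\begin{equation}\label{eq:kunneth}
\drE_X(\shl)\cetens\drE_Y(\shn)\isoto\drE_{X\times Y}(\shl\Detens\shn),
\end{equation}
in which again only $\shl$ is holonomic. The morphism is simply the tensor product of distributions. Two remarks show that it is invertible (Theorem~\ref{th:kunneth}).
\begin{enumerate}[(a)]
\item Locally, every holonomic module is obtained by shifts, cones and direct summands from meromorphic connections \emph{on $X$ itself} (Proposition~\ref{pro:gen}). So the d\'evissage never moves an ind-sheaf to another manifold.
\item For such a connection, over each of finitely many subanalytic open sets, a change of frame and substitutions $t\mapsto t+\Re\varphi_j(x)$ turn~\eqref{eq:kunneth} into copies of the same morphism for $\shl=\sho_X$. That case comes down to the Poincar\'e lemma.
\end{enumerate}
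The same change of variables proves constructibility, and duality follows formally. Thus none of the steps listed in the preceding paragraph is needed, and we use no lemma of~\cite{KS16a}. We do use the general formalism recalled in \S\,\ref{sec:enh} and standard $\D$-module theory. Like the earlier proof, ours relies on the structure theorem of Mochizuki and Kedlaya. It is our only input on irregular singularities, and it serves only to produce the open sets in~(b).

Several ideas are borrowed. For \emph{two} holonomic modules, \eqref{eq:kunneth} is proved in~\cite[\S\,9.3]{DK16}. The external product and the way to deduce duality and internal hom from a K\"unneth formula are taken from that paper, and a similar use of the diagonal occurs in Mebkhout's work~\cite{Me84}. Reading an exponential factor as a translation in $t$ is the basic principle of~\cite{DK16}, inspired by Tamarkin~\cite{Ta08}. The finite projection behind~(a) is in the spirit of Nori~\cite{No02}. What seems to be new is statement~(a) and the direct proof~(b), which is insensitive to the second factor.

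\section{Enhanced ind-sheaves and distributions}\label{sec:enh}

\subsection{Stable and constructible objects}

The material of this subsection is in~\cite[\S\S\,3--4]{DK16}.

Let $\PP=\mathbb{P}^1(\R)$, let $\R_\infty$ be the bordered space $(\R,\PP)$, with coordinate $t$, and let $\pi\colon X\times\R_\infty\to X$ be the projection. The category $\Eb{X}$ is the quotient of $\Derb(\mathrm{I}\C_{X\times\R_\infty})$ by the essential image of $\pi^{-1}$. Its tensor product is
\[
F\ctens G=\mathrm{R}\mu_{!!}(q_1^{-1}F\otimes q_2^{-1}G),
\]
where $q_1,q_2,\mu$ send $(t_1,t_2)$ to $t_1$, $t_2$, $t_1+t_2$. The internal hom is $\cihom$ and the external product is $\cetens$. Put
\[
\C_X^\E=\indlim{a\to+\infty}\C_{\{t\ge a\}}\simeq\indlim{a\to+\infty}\C_{\{t<a\}}[1],
\]
$\omega_X^\E=\C^\E_X[2d_X]$ and $\Edual=\cihom(\,\cdot\,,\omega^\E_X)$. An object $F$ is \emph{stable} if $F\simeq\C_X^\E\ctens F$. It is \emph{$\R$-constructible} if, locally on $X$, it has the form $\C^\E_X\ctens G$ with $G$ an $\R$-constructible complex on $X\times\PP$.

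We write $p_1,p_2$ for the projections of $X\times Y$ and $\delta\colon X\to X\times X$ for the diagonal.

\begin{proposition}[{\cite[\S\S\,4.7--4.9]{DK16}}]\label{pro:formal}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item If $F$ is stable, then $\C_{\{t\le0\}}\ctens F\simeq0$ and $\C_{\{t\ge0\}}\ctens F\isoto\C_X^\E\ctens F$.
\item The class of $\R$-constructible objects is closed under cones, direct summands and $\Edual$, and $\Edual\Edual\simeq\mathrm{id}$ on it.
\item For $G$ $\R$-constructible on $X$ and $F$ stable on $Y$, one has naturally
\[
\Edual G\cetens F\simeq\cihom(\E p_1^{-1}G,\E p_2^!F).
\]
\end{enumerate}
\end{proposition}

In particular, for $K$ $\R$-constructible and $F$ stable, both on $X$,
\begin{equation}\label{eq:diag}
\E\delta^!(K\cetens F)\simeq\cihom(\Edual K,F).
\end{equation}

For $U$ open in $X$, put $F_U=\pi^{-1}\C_U\otimes F$ and $\Gamma_UF=\rihom(\pi^{-1}\C_U,F)$. We say that a statement holds \emph{over $U$} if it holds after applying $(\,\cdot\,)_U$, that is, on the bordered space $(U,X)$. By Mayer--Vietoris, being an isomorphism or being $\R$-constructible over $U$ may be checked on a finite covering of $U$ by open sets subanalytic in $X$.

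We call $F$ \emph{$U$-local} if $F\isoto\Gamma_UF$. Any object $\cihom(G_U,F)\simeq\Gamma_U\cihom(G,F)$ is $U$-local. Since $\Gamma_UF\simeq\Gamma_U(F_U)$, a morphism of $U$-local objects is invertible as soon as it is so over $U$.

\subsection{Tempered distributions}

We need three properties of the subanalytic sheaf $\Dbt$ of tempered distributions~\cite{KS01}. It is a module over tempered $\mathrm{C}^\infty$-functions. It is invariant under isomorphisms of real analytic bordered spaces~\cite[\S\,5.4]{DK16}. Finally it satisfies the \emph{Poincar\'e lemma}: for a real analytic manifold $M$ and the projection $q\colon M\times\R_\infty\to M$, the sequence
\begin{equation}\label{eq:poincare}
0\to q^{-1}\Dbt_M\to\Dbt_{M\times\R_\infty}\xrightarrow{\ \partial_t\ }\Dbt_{M\times\R_\infty}\to0
\end{equation}
is exact. This is the inverse image theorem for $\Dbt$ (see~\cite[Th.~A.3.4]{Pr13} or~\cite[\S\,2.5]{KS16b}), applied to $M\times\PP\to M$.

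Let $x$ denote holomorphic coordinates on $X$, and let $\ell$ be a linear form on $\R^m$. We write $\sht_X(\ell)$ for the complex on $X\times\R_\infty^m$ of forms in $d\bar x,dt_1,\dots,dt_m$ with coefficients in $\Dbt$, with differential
\[
\bar\partial_x+d_t-d\ell\wedge{}.
\]
It is a complex of $\D_X$-modules. (As usual, we omit the functor $\beta\pi^{-1}$ through which sheaves on $X$ act on ind-sheaves.) By~\cite[\S\S\,8.1--8.2]{DK16}, one has $\sho^\E_X\simeq\sht_X(t)[1]$, and this object is stable.

By~\eqref{eq:poincare} and a linear change of coordinates in $\R^2$, the pull-back of forms gives quasi-isomorphisms
\begin{equation}\label{eq:pullback}
q_2^{-1}\sht_X(t)\isoto\sht_X(t_2),\qquad \mu^{-1}\sht_X(t)\isoto\sht_X(t_1+t_2)
\end{equation}
on $X\times\R^2_\infty$. Hence the tensor product of distributions gives $\D_X\boxtimes\D_Y$-linear morphisms
\begin{equation}\label{eq:prod0}
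\sht_X(t)\boxtimes\sht_Y(t)\to\sht_{X\times Y}(t_1+t_2)\isofrom\mu^{-1}\sht_{X\times Y}(t).
\end{equation}
Since $\mu^!\simeq\mu^{-1}[1]$, we get by adjunction the external product (cf.~\cite[Prop.~8.2.4]{DK16})
\begin{equation}\label{eq:prod}
\sho^\E_X\cetens\sho^\E_Y\to\sho^\E_{X\times Y}.
\end{equation}
It is associative, because the tensor product of distributions is.

\begin{lemma}\label{le:unit}
One has $\sho_{\pt}^\E\simeq\C^\E_{\pt}$, and~\eqref{eq:prod} is an isomorphism for $X=\pt$.
\end{lemma}

\begin{proof}
(i) The operator $\partial_t-1$ is surjective on $\mathcal S'(\R)$, and $\e^t$ is tempered on an interval exactly when this interval is bounded above. Hence $\sht_{\pt}(t)\simeq\indlim{a}\C_{\{t<a\}}\e^t$, which is the first assertion. By Proposition~\ref{pro:formal}\,(i), it remains to show that the product with the section $\e^t$,
\begin{equation}\label{eq:unit}
\C_{\{t<0\}}[1]\ctens\sho_Y^\E\to\sho^\E_Y,
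\end{equation}
is an isomorphism.

(ii) On $\{t_1<1\}\subset Y\times\R^2$, multiplication by $\e^{t_1}$ is a morphism $\sht_Y(t_2)\to\sht_Y(t_1+t_2)$. It is invertible on $\{|t_1|<1\}$. By~\eqref{eq:pullback}, it induces
\[
m_I\colon\mathrm{R}\mu_{!!}\bigl(\C_I\otimes q_2^{-1}\sht_Y(t)\bigr)\to\mathrm{R}\mu_{!!}\bigl(\C_I\otimes\mu^{-1}\sht_Y(t)\bigr)\simeq\mathrm{R}\mu_!\C_I\otimes\sht_Y(t)
\]
for $I=\{t_1<0\}$, $\{t_1\le0\}$, $\{t_1=0\}$, and these form a morphism of distinguished triangles. For $I=\{t_1=0\}$, $m_I$ is invertible. For $I=\{t_1\le0\}$, its source vanishes in $\Eb{Y}$ by Proposition~\ref{pro:formal}\,(i), and its target vanishes because the fibers of $\mu|_I$ are closed half-lines. So $m_I$ is invertible for $I=\{t_1<0\}$. In that case the fibers are open half-lines, the trace identifies $\mathrm{R}\mu_!\C_I$ with $\C[-1]$, and $m_I[2]$ is~\eqref{eq:unit}.
\end{proof}

\subsection{The enhanced De Rham functor}

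By the projection formula, $\ctens$ and $\cetens$ commute with $\,\cdot\ltens{\D_X}\shn$. In particular $\drE_X(\shn)$ is stable for every $\shn\in\Derb(\D_X)$. For coherent $\shn$, with dual $\Ddual\shn$, one has
\begin{equation}\label{eq:soldr}
\solE_X(\shn)\simeq\drE_X(\Ddual\shn)[-d_X].
\end{equation}
The next statement transcribes results of~\cite{Ka84,KS01} on tempered holomorphic functions. See~\cite[\S\,9.1]{DK16} and~\cite[\S\S\,3 and 7]{KS16b}.

\begin{theorem}\label{th:funct}
Let $f\colon X\to Y$ be holomorphic.
\begin{enumerate}[{\rm(i)}]
\item For $\shn\in\Derb(\D_Y)$, naturally $\drE_X(\Dopb{f}\shn)[d_X]\simeq\E f^!\drE_Y(\shn)[d_Y]$.
\item For $\shn\in\Derb_{\qgood}(\D_X)$ with support proper over $Y$, naturally $\drE_Y(\Doim{f}\shn)\simeq\E f_*\drE_X(\shn)$.
\item For $\shn\in\Derb(\D_X)$ and a hypersurface $H\subset X$, the object $\drE_X(\shn(*H))$ is $(X\setminus H)$-local.
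\item For regular holonomic $\shn$, naturally $\drE_X(\shn)\simeq\C^\E_X\otimes\pi^{-1}(\Omega_X\ltens{\D_X}\shn)$.
\end{enumerate}
\end{theorem}

We shall use~(iv) only for $\sho_X$ and for the Dirac module at a point.

\section{Holonomic $\D$-modules}

For direct images and algebraic local cohomology $\rsect_{[Z]}$ we refer to~\cite{Ka03}. No ind-sheaves occur in this section.

\subsection{Diagonalizable connections}

\begin{definition}\label{def:diag}
A holonomic $\D_X$-module $\shm$ is \emph{diagonalizable} at a point $x_0$ if, after shrinking $X$, the following holds. The module $\shm$ is free over $\sho_X[h^{-1}]$ for some holomorphic $h\not\equiv0$, with basis $e_1,\dots,e_r$. For some open neighborhood $X_0$ of $x_0$, the set $U=X_0\cap\{h\ne0\}$ is a finite union of relatively compact subanalytic open subsets $V$ of $X$. On each $V$ there is a basis of horizontal sections
\[
s_j=\e^{\varphi_j}\sum_ia_{ij}e_i\qquad(1\le j\le r),
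\]
with $\varphi_j$ and $a_{ij}$ holomorphic, such that
\begin{enumerate}[(a)]
\item the $\varphi_j$, the matrix $(a_{ij})$ and its inverse are $O(|h|^{-N})$ for some $N$,
\item the graph of each $\Re\varphi_j$ is subanalytic in $X\times\PP$.
\end{enumerate}
\end{definition}

This property is preserved by inverse image under a projection and by inverting a further holomorphic function $g$. Indeed, one pulls back the sets $V$ and intersects them with $\{g\ne0\}$ and a small ball.

The structure theorem is due to Mochizuki~\cite{Mo11} and Kedlaya~\cite{Ke11}, after work of Majima~\cite{Ma84} and Sabbah~\cite{Sa00}. We quote it in the form given in~\cite[\S\,7.3]{DK16}.

\begin{theorem}\label{th:MK}
Let $\shm$ be a holonomic $\D_X$-module. Locally on $X$, there are a hypersurface $H$ outside which $\shm$ is a flat bundle, and a projective morphism of manifolds $\rho\colon X'\to X$, invertible over $X\setminus H$, such that $\rho^{-1}H$ has normal crossings and the following holds. Locally on $X'$, after a ramification along $\rho^{-1}H$, the inverse image of $\shm(*H)$ becomes, on small polysectors around any direction and over the holomorphic functions of moderate growth, a direct sum of connections $d-d\varphi_j$. Here the $\varphi_j$ are meromorphic with poles on the divisor.
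\end{theorem}

\begin{corollary}\label{cor:MK}
For a holonomic $\D_X$-module $\shm$ and $x_0\in X$, there is a germ $h\not\equiv0$ such that $\shm[h^{-1}]$ is diagonalizable at $x_0$.
\end{corollary}

\begin{proof}
Since $\shm(*H)$ is coherent over $\sho_X(*H)$, we can choose $h$ vanishing on $H$ such that $\shm[h^{-1}]$ is free over $\sho_X[h^{-1}]$. Let $W$ be a polysector as in Theorem~\ref{th:MK} and let $\gamma$ be the ramification followed by $\rho$. For $W$ small, $\gamma$ is injective on $W$, and $\gamma$ and the $\varphi_j$ are defined near the compact set $\overline W$. As $\rho$ is proper and the tori of directions are compact, finitely many sets $\gamma(W)$ cover $X_0\setminus H$, for a small ball $X_0$ around $x_0$.

Put $V=\gamma(W)\cap X_0\cap\{h\ne0\}$, and transport by $\gamma$ the horizontal sections $\e^{\varphi_j}$ of the summands. Then (a) holds because $h\circ\gamma$ vanishes on the divisor. The set $V$ and the graphs in (b) are subanalytic, being analytic images of relatively compact subanalytic sets.
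\end{proof}

\subsection{Generation by connections}

\begin{proposition}\label{pro:gen}
Let $\mathcal C$ be a class of germs at $x_0$ of objects of $\Derb_{\hol}(\D_X)$, closed under isomorphisms, shifts, cones and direct summands. If $\mathcal C$ contains the diagonalizable modules, it contains all germs.
\end{proposition}

\begin{proof}
Let $\shl\in\Derb_{\hol}(\D_X)$ have support $Z$. We argue by induction on $k=\dim_{x_0}Z$, the case $x_0\notin Z$ being trivial. Put $c=d_X-k$.

(i) By the local parametrization theorem, we may assume that $X=B\times B'$ is a product of polydiscs, $\dim B=k$, and that the projection $p\colon X\to B$ is finite on $Z$. We may also assume that $\shl$ is good. Then $\shp=\Doim{p}\shl$ is holonomic. Shrinking $B$, choose $h\not\equiv0$ on $B$ such that each $H^j(\shp)[h^{-1}]$ is diagonalizable at $p(x_0)$ (Corollary~\ref{cor:MK}) and $Z\to B$ is an unramified covering over $\{h\ne0\}$.

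The cone of $\shl\to\shl[h^{-1}]$ is supported by $Z\cap\{h=0\}$, which has dimension $<k$. It thus belongs to $\mathcal C$, and we may replace $\shl$ and $\shp$ with $\shl[h^{-1}]$ and $\shp[h^{-1}]$.

(ii) Put $\shn=\rsect_{[Z]}\Dopb{p}\shp\,[c]$, and let $g_1,\dots,g_m$ be equations of $Z$ near $x_0$. Each $\rsect_{[g_i=0]}$ is the shifted cone of the localization at $g_i$, and $\rsect_{[Z]}$ is their composition. Hence $\shn$ is obtained by finitely many shifts and cones from the modules
\[
\bigl(\Dopb{p}H^j(\shp)\bigr)\bigl[\textstyle\prod_{i\in I}g_i^{-1}\bigr],\qquad I\subset\{1,\dots,m\}.
\]
These are diagonalizable, so $\shn\in\mathcal C$.

(iii) It remains to see that $\shl$ is a direct summand of $\shn$. Let $r_1,r_2$ be the projections of the manifold $X\times_BX$ to $X$, and let $\Delta$ be its diagonal, which has codimension $c$. Base change and the projection formula give
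\[
\shn\simeq\Doim{r_2}\shn',\qquad\shn'=\rsect_{[r_2^{-1}Z]}\Dopb{r_1}\shl\,[c].
\]
The holonomic complex $\shn'$ is supported by $Z\times_BZ\subset\Delta\cup Z'$, where the analytic set $Z'$ is the closure of $(Z\times_BZ)\setminus\Delta$. By the choice of $h$, we have $\Delta\cap Z'\subset\{h=0\}$. Since $\shn'\simeq\shn'[h^{-1}]$, it follows that $\rsect_{[\Delta\cap Z']}\shn'\simeq0$, and Mayer--Vietoris gives
\[
\shn'\simeq\rsect_{[\Delta]}\shn'\oplus\rsect_{[Z']}\shn'.
\]
If $i\colon X\to X\times_BX$ is the diagonal embedding, then
\[
\rsect_{[\Delta]}\shn'\simeq\Doim{i}\Dopb{i}\shn'[-c]\simeq\Doim{i}\rsect_{[Z]}\shl\simeq\Doim{i}\shl.
\]
The image of this summand by $\Doim{r_2}$ is $\shl$.
\end{proof}

\section{Integral transforms}

\subsection{The K\"unneth formula}

Tensoring~\eqref{eq:prod} with $\shl\in\Derb(\D_X)$ and $\shn\in\Derb(\D_Y)$, viewed as right modules, gives a morphism of triangulated bifunctors
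\[
\kappa_{\shl,\shn}\colon\drE_X(\shl)\cetens\drE_Y(\shn)\to\drE_{X\times Y}(\shl\Detens\shn).
\]

\begin{theorem}\label{th:kunneth}
Let $\shl\in\Derb_{\hol}(\D_X)$. Then $\drE_X(\shl)$ is $\R$-constructible, and $\kappa_{\shl,\shn}$ is an isomorphism for every $\shn\in\Derb(\D_Y)$.
\end{theorem}

\begin{proof}
(i) The morphism $\kappa_{\shl,\D_Y}$ is right $\D_Y$-linear, and $\kappa_{\shl,\shn}$ is obtained from it by applying $\,\cdot\ltens{\D_Y}\shn$. So we take $\shn=\D_Y$ and write $\kappa_\shl$. Both assertions are local on $X$ and pass to shifts, cones and direct summands. By Proposition~\ref{pro:gen}, it is enough to prove them near $x_0$ for a module $\shl=\shm$ diagonalizable at $x_0$.

Let $\sht_{X\times Y}(\shm,\ell)$ be the De Rham complex, in the direction of $X$, of $\shm\otimes_{\sho_X}\sht_{X\times Y}(\ell)$. It consists of the tempered $\shm$-valued forms in $dx$, $d\bar x$, $d\bar y$ and the $dt_i$, with differential
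\[
\nabla+\bar\partial_y+d_t-d\ell\wedge{},
\]
where $\nabla$ is the flat connection of $\shm$, including its part $\bar\partial_x$. Since $\shm$ is $\sho_X$-flat, $\drE_X(\shm)\simeq\sht_X(\shm,t)[d_X+1]$. Up to a shift and a twist by $\Omega_Y$, the morphism $\kappa_\shm$ is adjoint to
\begin{equation}\label{eq:zigzag}
\sht_X(\shm,t)\boxtimes\sht_Y(t)\to\sht_{X\times Y}(\shm,t_1+t_2)\isofrom\mu^{-1}\sht_{X\times Y}(\shm,t).
\end{equation}

(ii) Suppose first that $\shm=\sho_X$. Then $\nabla$ is the exterior derivative $d_x$ of the real manifold $X$. Apply the Poincar\'e lemma to each real coordinate of $X$. It shows that the inverse image of diagram~\eqref{eq:zigzag} for $X=\pt$ maps quasi-isomorphically to~\eqref{eq:zigzag}, by pull-back of forms. By Lemma~\ref{le:unit}, $\drE_X(\sho_X)\simeq\C_X^\E[d_X]$ and $\kappa_{\sho_X}$ is an isomorphism.

(iii) In general, let $V$ be one of the sets in Definition~\ref{def:diag}. Put
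\[
\psi_j=\Re\varphi_j,\qquad f_j=\e^{-\psi_j}s_j=\e^{\sqrt{-1}\Im\varphi_j}\sum_ia_{ij}e_i.
\]
By condition (a) and the inequalities of \L ojasiewicz and Cauchy, the matrix expressing $(f_j)$ in terms of $(e_i)$ and its inverse have tempered $\mathrm{C}^\infty$ entries on $V$. The function $h^{-1}$ is tempered there too. Over $V$, the tempered $\shm$-valued forms are therefore the sums $\sum_jf_j\alpha_j$ in which the $\alpha_j$ are tempered scalar forms. Since $\nabla f_j=-d\psi_j\,f_j$, diagram~\eqref{eq:zigzag} splits over $V$ into $r$ summands, and on the $j$-th summand of $\sht_{X\times Y}(\shm,\ell)$ the differential is
\[
d_x+\bar\partial_y+d_t-d(\ell+\psi_j)\wedge{}.
\]
Now make the change of variables
\[
t_1'=t_1+\psi_j(x),\qquad t_2'=t_2,\qquad t'=t+\psi_j(x).
\]
By condition (b), it defines automorphisms of the real analytic bordered spaces involved, so it preserves $\Dbt$. It commutes with $\mu$ and with the tensor product by forms in $(y,t_2)$. It thus identifies the $j$-th summand of~\eqref{eq:zigzag} with the same diagram for $\sho_X$. By (ii), $\kappa_\shm$ is an isomorphism over $V\times Y$, and
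\begin{equation}\label{eq:local}
\drE_X(\shm)_V\simeq\bigoplus_j\C_X^\E\ctens\C_{\{x\in V,\ t=-\psi_j(x)\}}[d_X].
\end{equation}

(iv) Replace $X$ with $X_0$, so that $U=\{h\ne0\}$, and put $K=\drE_X(\shm)$. There are finitely many sets $V$. Hence $\kappa_\shm$ is an isomorphism over $U\times Y$, and $K_U$ is $\R$-constructible by~\eqref{eq:local}. So is $G=(\Edual(K_U))_U$. By Theorem~\ref{th:funct}\,(iii) and biduality,
\[
K\simeq\Gamma_U(K_U)\simeq\Gamma_U\Edual\Edual(K_U)\simeq\Edual G.
\]
Thus $K$ is $\R$-constructible. By Proposition~\ref{pro:formal}\,(iii), the source of $\kappa_\shm$ is $\cihom(\E p_1^{-1}G,\E p_2^!\Omega_Y^\E)$, which is $(U\times Y)$-local because $G\simeq G_U$. The target is $(U\times Y)$-local by Theorem~\ref{th:funct}\,(iii). Therefore $\kappa_\shm$ is an isomorphism.
\end{proof}

\subsection{Duality}

The next result is~\cite[Th.~9.4.8]{DK16}. It is a formal consequence of constructibility and of the K\"unneth formula for two holonomic modules, both of which are contained in Theorem~\ref{th:kunneth}. We go through the deduction, which is due to D'Agnolo and Kashiwara, to show that it requires nothing more about irregular singularities.

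\begin{proposition}\label{pro:dual}
For $\shl\in\Derb_{\hol}(\D_X)$, one has naturally
\[
\Edual\drE_X(\shl)\simeq\solE_X(\shl)[d_X].
\]
\end{proposition}

\begin{proof}
Put $n=d_X$ and $\shb_\Delta=\Doim{\delta}\sho_X$, and let $\iota\colon X\to X^3$ be the diagonal.

(i) The duality of holonomic modules comes with morphisms
\[
\eta\colon\shb_\Delta[-n]\to\shl\Detens\Ddual\shl,\qquad
\varepsilon\colon\Ddual\shl\Detens\shl\to\shb_\Delta[n]
\]
which satisfy the two triangle identities. The first one says that $(1\boxtimes\varepsilon)\circ(\eta\boxtimes1)$ is the composition of the adjunction morphisms
\[
\shb_\Delta[-n]\Detens\shl\xrightarrow{\ a\ }\Doim{\iota}\shl\xrightarrow{\ b\ }\shl\Detens\shb_\Delta[n].
\]
The second is the symmetric statement for $\Ddual\shl$. An $\R$-constructible object $K$ and its dual $\Edual K$ satisfy the same identities, with $\E\delta_*\C^\E_X$ and $\E\delta_*\omega_X^\E$ in place of $\shb_\Delta[-n]$ and $\shb_\Delta[n]$. For these general properties of the two dualities, see~\cite[\S\,9.4]{DK16}.

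(ii) Put $K=\drE_X(\shl)$ and $K'=\drE_X(\Ddual\shl)$. By Theorems~\ref{th:kunneth} and~\ref{th:funct}\,(ii), the functor $\drE$ sends $\eta$ and $\varepsilon$ to morphisms
\[
\E\delta_*\C^\E_X\to K\cetens K',\qquad K'\cetens K\to\E\delta_*\omega^\E_X.
\]
By~\eqref{eq:diag} and adjunction, these amount to morphisms $u\colon\Edual K\to K'$ and $v\colon K'\to\Edual K$, natural in $\shl$. Base change gives
\[
\operatorname{Hom}(\E\delta_*\C^\E_X\cetens K,\,K\cetens\E\delta_*\omega^\E_X)\simeq\operatorname{Hom}(K,K).
\]
By associativity of $\kappa$ and the first triangle identity for $\shl$ and for $K$, this bijection sends $\drE(b\circ a)$ to the transpose of $v\circ u$. By construction, it also sends it to $\E\iota^!\drE(b)\circ\E\iota^{-1}\drE(a)$.

(iii) Let $\shb_0$ be the Dirac module at $0\in\C^n$. In the local coordinates $(x_1-x_2,x_2-x_3,x_3)$ on $X^3$, the morphism $a$ is the external product of $\sho[-n]\to\shb_0$, in the middle variable, with two identities. In the coordinates $(x_1,x_2-x_1,x_3-x_2)$, the same holds for $b$ and $\shb_0\to\sho[n]$. By Theorem~\ref{th:funct}\,(iv), $\drE$ sends these two morphisms to the canonical ones, $\C^\E\to\C^\E_{\{0\}}$ and $\C^\E_{\{0\}}\to\omega^\E$. Theorem~\ref{th:kunneth} now shows that $\E\iota^{-1}\drE(a)$ and $\E\iota^!\drE(b)$ are invertible.

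Hence $v\circ u$ is invertible. The second triangle identity shows in the same way that $u\circ v$ is invertible. So $u$ is an isomorphism, and we conclude by~\eqref{eq:soldr}.
\end{proof}

\subsection{Holonomic kernels}

\begin{theorem}\label{th:tens}
There is an isomorphism~\eqref{eq:tens}, natural in $\shl\in\Derb_{\hol}(\D_X)$ and $\shn\in\Derb(\D_X)$.
\end{theorem}

\begin{proof}
One has $\shl\Dtens\shn\simeq\Dopb{\delta}(\shl\Detens\shn)$. Using in turn Theorem~\ref{th:funct}\,(i), Theorem~\ref{th:kunneth}, formula~\eqref{eq:diag} and Proposition~\ref{pro:dual}, we get
\begin{align*}
\drE_X(\shl\Dtens\shn)
&\simeq\E\delta^!\drE_{X\times X}(\shl\Detens\shn)[d_X]\\
&\simeq\E\delta^!\bigl(\drE_X(\shl)\cetens\drE_X(\shn)\bigr)[d_X]\\
&\simeq\cihom\bigl(\Edual\drE_X(\shl),\drE_X(\shn)\bigr)[d_X]\\
&\simeq\cihom\bigl(\solE_X(\shl),\drE_X(\shn)\bigr).\qedhere
\end{align*}
\end{proof}

The last step is the same as in~\cite{KS16a}.

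\begin{proof}[Proof of Theorem~\ref{th:main}]
The complex $\Dopb{f}\shm\Dtens\shl$ is quasi-good, and its support is proper over $Y$. Theorem~\ref{th:funct}\,(ii), Theorem~\ref{th:tens} and Theorem~\ref{th:funct}\,(i) give natural isomorphisms
\begin{align*}
\drE_Y(\shm\Dconv\shl)
&\simeq\E g_*\drE_S(\Dopb{f}\shm\Dtens\shl)\\
&\simeq\E g_*\cihom\bigl(L,\drE_S(\Dopb{f}\shm)\bigr)\\
&\simeq\E g_*\cihom\bigl(L,\E f^!\drE_X(\shm)\bigr)[d_X-d_S].
\end{align*}
The last object is $\Psi^\E_L(\drE_X(\shm))[d_X-d_S]$.
\end{proof}

\end{document}
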